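\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[The orthogonality graph in $\R^4$]{The orthogonality graph in $\R^4$ has chromatic number eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that eight colours are necessary and sufficient to colour the unit sphere in $\R^4$ so that orthogonal vectors receive different colours. No regularity is assumed, so some finite set of unit vectors in $\R^4$ already requires eight colours. We first show that every measurable four-colouring of $\Sph^2$ agrees almost everywhere with a colouring by pairs of opposite octants. In a measurable seven-colouring of $\Sph^3$, the Borsuk--Ulam theorem forces this pattern on infinitely many hyperplanes, and the patterns on nearby hyperplanes turn out to be incompatible. A lattice point count reduces arbitrary colourings to the measurable case.
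\end{abstract}
\maketitle

\section{Introduction}
The \emph{orthogonality graph} on the unit sphere $\Sph^{n-1}\subset\R^n$ joins $u$ and $v$ when $u\cdot v=0$. Let $\chi_n$ be its chromatic number, and let $\chi_n^{\rm m}$ be the corresponding number for Lebesgue measurable colourings. Equivalently, $\chi_n$ is the largest chromatic number of a finite graph with an orthogonal representation in $\R^n$. It is also the chromatic number of the unit-distance graph on a sphere of radius $1/\sqrt2$; see~\cite{Lovasz,CV} for other radii.

Clearly $\chi_2=2$. Simmons~\cite{Simmons} and Godsil and Zaks~\cite{GZ} showed that $\chi_3=4$, and no further value appears to have been known. In dimension four, adding a pole to $\Sph^2$ and colouring by pairs of opposite orthants give
\[
 5\le\chi_4\le8.
\]
The recent proof of the double cap conjecture by Ibiapina, Gomes, Pio, Belo and Ferreira~\cite{IGPBF} bounds the density of a measurable colour class by $1/2-1/\pi$, so that $\chi^{\rm m}_4\ge6$. That density bound is sharp, so the size of the colour classes alone cannot give more. We show that the orthant colouring is optimal.

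\begin{theorem}\label{thm:main}
Every colouring of $\Sph^3$ with seven colours has two orthogonal vectors of the same colour. Moreover, $\chi_4=\chi_4^{\rm m}=8$.
\end{theorem}

\begin{corollary}\label{cor:finite}
Some finite subset of $\Sph^3$ has an orthogonality graph of chromatic number $8$.
\end{corollary}

The proof does not produce an explicit set. Any such graph has quantum chromatic number at most $4$, by a theorem of Cameron, Montanaro, Newman, Severini and Winter~\cite{CMNSW}. The method also gives a bound in higher dimensions.

\begin{theorem}\label{thm:higher}
For every $n\ge4$ we have $\chi_n^{\rm m}\ge\binom n2+2$.
\end{theorem}

For $n=5,6,7$ this gives $12,17,23$, while~\cite{IGPBF} gives $9,14,21$. For $n\ge8$ the bound from~\cite{IGPBF} is stronger.

We work with \emph{weak} colourings, which are measurable and may fail on a null set of edges. The plan of passing to weak colourings and then arguing topologically is that of OpenAI's proof that the plane is not five-colourable~\cite{OpenAIplane}. Related work on arbitrary and measurable colourings includes~\cite{Davies,KKV}, and density arguments for colourings go back to Falconer~\cite{Falconer}. Our reduction to weak colourings is proved directly and uses no result of these papers.

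Closed sets without orthogonal pairs which share a point $u$ all miss $u^\perp$. This observation is combined with topology in the covering arguments of OpenAI~\cite{OpenAIBorsuk} and of Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}. For colourings it fails, because $u^\perp$ may run along the boundaries of the colour classes, as it does for orthants. We recover a form of it for limits of hyperplane sections.

Section~\ref{sec:weak} finds points at which many colours meet. In Section~\ref{sec:octa} we classify the weak four-colourings of $\Sph^2$. Holmsen and Lee~\cite{HL} asked whether all four-colourings are octahedral, and proved this when every class has an interior point; Proposition~\ref{prop:octa} treats measurable classes, up to null sets. Section~\ref{sec:traces} excludes weak seven-colourings of $\Sph^3$. Sections~\ref{sec:lattice} and~\ref{sec:completion} pass to arbitrary colourings, and Section~\ref{sec:upper} gives a Borel colouring with eight colours.

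\section{Weak colourings and multiple points}\label{sec:weak}

\subsection{Measure graphs}
A \emph{measure graph} is a standard probability space $(X,\mu)$ together with a symmetric probability measure $\nu$ on $X\times X$ whose marginals equal $\mu$. Its operator $T$ is the contraction on $L^2(\mu)$ defined by
\[
 (Tf,g)=\int f(x)g(y)\,d\nu(x,y).
\]
A \emph{weak $k$-colouring} is a tuple of measurable functions $f_1,\ldots,f_k\ge0$ with $\sum_if_i=1$ and $(Tf_i,f_i)=0$ for all $i$. If each point is given the first colour $i$ with $f_i>0$, then $\nu$-almost every edge has endpoints of different colours. Products of measure graphs carry the product vertex and edge measures.

Let $n\ge3$. We make $\Sph^{n-1}$ a measure graph using the uniform probability measure $\sigma$ and the rotation-invariant probability measure $\nu$ on orthogonal pairs. Write $\sigma_u$ for the uniform probability measure on $\Sph_u=\Sph^{n-1}\cap u^\perp$. The operator is the Funk transform
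\[
 \cF f(u)=\int f\,d\sigma_u.
\]
Its eigenvalue on spherical harmonics of degree $\ell$ is $O(\ell^{-(n-2)/2})$; see~\cite[Section~3.4]{Groemer}. Hence $\cF$ is compact and maps $L^2$ into the Sobolev space $H^{(n-2)/2}$. As in DeCorte and Pikhurko~\cite{DP}, compactness will allow us to take weak limits of colourings.

A weak colouring of the sphere remains one when $f_i(u)$ is replaced by $(f_i(u)+f_i(-u))/2$. It therefore gives a \emph{weak partition}: a partition into Borel sets $A_i=-A_i$, possibly null, with $\nu(A_i\times A_i)=0$. For a weak partition we put $\varphi_i(u)=\sigma_u(A_i)$. Then
\begin{equation}\label{eq:vanish}
 \varphi_i=0\quad\text{almost everywhere on }A_i.
\end{equation}

\subsection{Points near many colours}
Let $B(u,\varepsilon)=\{v\in\Sph^{n-1}:|v-u|<\varepsilon\}$.

\begin{lemma}\label{lem:multiple}
Let $A_1,\ldots,A_k$ be a weak partition of $\Sph^{n-1}$, and let $1\le m\le n-1$. There is $c>0$ such that, for all sufficiently small $\varepsilon$, every great $m$-dimensional sphere $\Sigma$ contains a point $u$ with
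\[
 \sigma(A_i\cap B(u,\varepsilon))\ge c\varepsilon^{n-1}
\]
for at least $m+1$ colours $i$.
\end{lemma}

\begin{proof}
We ignore null classes. Let $g$ be a rotation chosen according to Haar measure conditioned on $\norm{g-I}<\varepsilon$, and put $f_i(u)=\mathbb P(gu\in A_i)$. These functions are even and continuous, have sum $1$, and tend to $\one_{A_i}$ in $L^1$ as $\varepsilon\to0$. For small $\varepsilon$ we can thus choose points $v_i$ with $f_i(v_i)>1-1/(2k)$.

If $u\perp v$, the law of $(gu,gv)$ is absolutely continuous with respect to $\nu$, so $f_i(u)+f_i(v)\le1$. Put $h_i=\max(f_i-1/(2k),0)$. Then $h_i(u)>0$ implies $u\cdot v_i\ne0$, and at every point some $h_i$ is positive. By the Borsuk--Ulam theorem, the odd continuous map
\[
 u\longmapsto\sum_ih_i(u)(u\cdot v_i)\,(1,i,\ldots,i^{m-1})\in\R^m
\]
vanishes at some $u\in\Sigma$. Any $m$ of the vectors $(1,i,\ldots,i^{m-1})$ are linearly independent, so $h_i(u)>0$ for at least $m+1$ colours. The assertion follows because $gu$ lies in $B(u,\varepsilon)$ and has density $O(\varepsilon^{1-n})$.
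\end{proof}

\section{Four-colourings of the two-sphere}\label{sec:octa}
A weak four-colouring of $\Sph^2$ is \emph{octahedral} if, for some orthonormal basis, its four functions are almost everywhere the indicators of the four pairs of opposite octants.

\begin{proposition}\label{prop:octa}
Every weak four-colouring of $\Sph^2$ by even functions is octahedral. In particular, none of the four functions is zero.
\end{proposition}

We shall use the following elementary fact. If $O$ is a pair of opposite open octants, then
\begin{equation}\label{eq:octant}
 \cF\one_O>0\quad\text{on the other six open octants}.
\end{equation}
Indeed, the great circle perpendicular to a point of those octants meets $O$.

It suffices to prove the proposition for weak partitions. For a weak colouring $(f_i)$ by even functions, choose a weak partition with $A_i\subset\{f_i>0\}$ up to null sets. If this partition is octahedral, then~\eqref{eq:octant} forces $f_i=0$ almost everywhere outside $A_i$. For the rest of the section we fix a weak partition $A_1,\ldots,A_4$ of $\Sph^2$.

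\subsection{A pencil of great circles}
\begin{lemma}\label{lem:pencil}
On some great circle, two of the functions $\varphi_i$ vanish simultaneously on a set of positive length.
\end{lemma}

\begin{proof}
Let $C$ be the equator. We first note that $g\mapsto(\varphi_i\circ g)|_C$ is a continuous map from $SO(3)$ to $L^1(C)$. The mean of $|\cF h|$ over $C$ is at most the integral of $|h|$ against the probability measure which is uniform in longitude and latitude. This measure is absolutely continuous with respect to $\sigma$, and the bounded functions $\one_{A_i}\circ g$ depend continuously on $g$ in $L^1(\sigma)$.

By~\eqref{eq:vanish}, $\min_i\varphi_i=0$ almost everywhere on almost every great circle. By continuity the same holds on every great circle.

Suppose that the lemma fails. Then exactly one $\varphi_i$ vanishes at almost every point of every great circle. Let $e_i$ be the indicator of $\{\varphi_i=0\}$, and put $\psi_i=\cF e_i$. We have $e_i=\one_{A_i}$ and $\psi_i=\varphi_i$ almost everywhere on $\Sph^2$.

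The functions $\psi_i$ are continuous. To see this, let $g_r\to g$, and pass to a subsequence along which $\varphi_i(g_rv)\to\varphi_i(gv)$ for all $i$ and almost every $v\in C$. For almost every $v$, three of the limits are positive, so the index of the vanishing function is eventually the same at $g_rv$ and at $gv$. Thus $e_i\circ g_r\to e_i\circ g$ almost everywhere on $C$, and the means over $C$ converge.

On almost every great circle, the points of $A_i$ are disjoint from their images under a quarter turn, up to a null set. Hence $\psi_i\le1/2$ everywhere. As $\sum_i\psi_i=1$, at most two of the $\psi_i$ vanish at any point. On the other hand, $\psi_i$ vanishes on the support of the measure $\sigma|_{A_i}$, by~\eqref{eq:vanish}. Letting $\varepsilon\to0$ in Lemma~\ref{lem:multiple} with $m=2$, we find a point common to three of these supports. This is a contradiction.
\end{proof}

\subsection{Meridians with two colours}
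Take the circle from Lemma~\ref{lem:pencil} as the equator. Almost every line through the origin is spanned by a unique vector $(\cos\theta,\sin\theta,e^s)$, where $\theta\in\R/2\pi\Z$ and $s\in\R$. The lines with a given $\theta$ form the \emph{meridian} $\theta$. Two lines are orthogonal exactly when
\begin{equation}\label{eq:meridian}
 \cos(\theta-\theta')<0,\qquad s+s'=\log|\cos(\theta-\theta')|.
\end{equation}
The edge measure is equivalent to $d\theta\,d\theta'\,ds$ on this set. In the rest of the section, statements about colours are understood up to null sets.

\begin{lemma}\label{lem:meridians}
Suppose that $S=S+\pi$ has positive measure and that the meridians in $S$ use only the colours $a$ and $b$. Then $S=S_a\cup(S_a+\pi)$, where $S_a$ lies in an arc of length at most $\pi/2$, the meridians in $S_a$ have colour $a$, and those in $S_a+\pi$ have colour $b$.
\end{lemma}

\begin{proof}
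For $\theta\in S$, let $h_\theta(s)$ be $1$ or $-1$ according as $(\theta,s)$ has colour $a$ or $b$. Take an arc $J$ of length less than $\pi/2$ which meets $S$ in positive measure. Let $\theta_1,\theta_2\in S\cap J$ and $\theta_3,\theta_4\in S\cap(J+\pi)$, and write $L_{ij}=\log|\cos(\theta_i-\theta_j)|$. For almost all such choices,~\eqref{eq:meridian} gives
\[
 h_{\theta_i}(s)=-h_{\theta_j}(L_{ij}-s),\qquad i\in\{1,2\},\quad j\in\{3,4\}.
\]
Following the cycle $1,3,2,4,1$ shows that $L_{14}-L_{24}+L_{23}-L_{13}$ is a period of $h_{\theta_1}$. Its derivative in $\theta_4$ is $\tan(\theta_1-\theta_4)-\tan(\theta_2-\theta_4)$, which is nonzero for $\theta_1\ne\theta_2$. Thus almost every $h_{\theta_1}$ has uncountably many periods. The periods form a closed subgroup of $\R$, so $h_{\theta_1}$ is constant.

Consequently $S=S_a\cup S_b$, where the meridians in each part have the indicated colour. By~\eqref{eq:meridian}, the essential support of each part has angular diameter at most $\pi/2$, and hence lies in an arc of that length. Neither part can then meet its translate by $\pi$, so $S_b=S_a+\pi$.
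\end{proof}

\subsection{The four quadrants}
\begin{proof}[Proof of Proposition~\ref{prop:octa}]
Let $K_i$ be the essential support of the set of meridians which are entirely of colour $i$. By~\eqref{eq:meridian},
\begin{equation}\label{eq:confine}
 \text{if $\theta_0\in K_i$, then colour $i$ occurs only where }\cos(\theta-\theta_0)\ge0.
\end{equation}

\medskip
\noindent\textit{Two colours in each quadrant.}
The great circles perpendicular to points of the equator consist of pairs of opposite meridians. By Lemma~\ref{lem:pencil}, we may therefore apply Lemma~\ref{lem:meridians}, say to the colours $3$ and $4$. Let $J$ be the smallest closed arc containing the essential support of $S_3$. Its length lies in $(0,\pi/2]$. Its endpoints belong to $K_3$, and their translates by $\pi$ belong to $K_4$.

For $\theta$ in the interior of $J\pm\pi/2$, the function $\cos(\theta-\theta_0)$ has opposite signs at the two endpoints $\theta_0$ of $J$. By~\eqref{eq:confine}, these two arcs use only the colours $1$ and $2$. Interior points of different arcs are more than $\pi/2$ apart, so Lemma~\ref{lem:meridians} shows that one arc has colour $1$ and the other has colour $2$.

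Measure $\theta$ from an endpoint of $J$. We can now label the colours by $j\in\Z/4\Z$ so that $j\pi/2\in K_j$. By~\eqref{eq:confine}, the quadrant $\theta=j\pi/2+a$, $0<a<\pi/2$, uses only the colours $j$ and $j+1$. Let $E_j$ be the set of pairs $(a,s)$ having colour $j+1$ in this quadrant.

\medskip
\noindent\textit{The dividing meridians.}
Applied to consecutive quadrants,~\eqref{eq:meridian} says that, for almost all $(a,s,a')$,
\begin{equation}\label{eq:step}
 (a,s)\in E_j,\quad a<a'\quad\Longrightarrow\quad
 \bigl(a',\log\sin(a'-a)-s\bigr)\in E_{j+1}.
\end{equation}
Two applications give
\[
 \Bigl(a'',\ s+\log\frac{\sin(a''-a')}{\sin(a'-a)}\Bigr)\in E_{j+2}
\]
for almost all $(a,s)\in E_j$ and $a<a'<a''<\pi/2$. As a function of $a'$, the second coordinate is a diffeomorphism from $(a,a'')$ onto $\R$.

Let $\alpha$ be the essential infimum of $a$ on $\bigcup_jE_j$, with $\alpha=\pi/2$ if this union is null. By Fubini's theorem and the last formula, one of the sets $E_j$ contains $\{a>\alpha\}$. By~\eqref{eq:step}, so do the other three. Thus $E_j=\{a>\alpha\}$ for every $j$. Colour $j+1$ occupies the meridians between $j\pi/2+\alpha$ and $(j+1)\pi/2+\alpha$, and these form a pair of opposite octants.
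\end{proof}

\section{Traces on hyperplanes}\label{sec:traces}
Throughout this section, $n\ge4$ and $A_1,\ldots,A_k$ is a weak partition of $\Sph^{n-1}$.

\subsection{Limit traces}
Consider pairs $(u,h)$, where $u\in\Sph^{n-1}$ and $h=(h_1,\ldots,h_k)$ consists of even nonnegative measurable functions on $\Sph_u$ with sum $1$. Convergence of pairs means convergence of $u$ together with weak convergence of the measures $h_i\sigma_u$. With this topology the pairs form a compact metrizable space. The \emph{mass} $\int h_i\,d\sigma_u$ of colour $i$ is continuous on this space. We say that the pair \emph{omits} the colours of mass zero.

The \emph{trace} at $u$ is the pair given by the restrictions of the functions $\one_{A_i}$ to $\Sph_u$. In it, colour $i$ has mass $\varphi_i(u)$. Let $\cH$ be the support of the law of the trace at a uniformly random point. We call its elements \emph{limit traces}. The set $\cH$ is compact and contains the trace at almost every point. For $v\ne\pm u$, write $\pi_u(v)\in\Sph_u$ for the normalized orthogonal projection of $v$ to $u^\perp$, and let $\cF_u$ be the Funk transform of $\Sph_u$.

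\begin{lemma}\label{lem:compatible}
Let $(u,h)\in\cH$. Then $h$ is a weak colouring of $\Sph_u$. Moreover, $(\cF_uh_i)(\pi_u(v))=0$ for almost every $v\in A_i$.
\end{lemma}

\begin{proof}
For two pairs with $u\cdot u'\ne0$, put
\[
 \beta_i=\int h_i'(v)\,(\cF_uh_i)(\pi_u(v))\,d\sigma_{u'}(v).
\]
This is a jointly continuous function of $(u,h)$ and $(u',h')$. Indeed, identify nearby hyperplanes by rotations depending continuously on their normals. Convergence of pairs then gives weak $L^2$ convergence of $h_i$ and $h_i'$. Since the Funk transform is compact, $\cF_uh_i$ converges in norm. The map $\pi_u:\Sph_{u'}\to\Sph_u$ is a diffeomorphism depending smoothly on $(u,u')$, so $(\cF_uh_i)\circ\pi_u$ also converges in norm.

Now choose $u,u'$ independently and uniformly. Choose $v$ uniformly in $\Sph_{u'}$ and then $w$ uniformly in $\Sph_u\cap v^\perp$. By rotation invariance, $(v,w)$ has law $\nu$. The expectation of $\beta_i$ for the traces at $u$ and $u'$ is therefore $\nu(A_i\times A_i)=0$. By continuity, $\beta_i=0$ for any two elements of $\cH$ with $u\cdot u'\ne0$.

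Taking $(u',h')=(u,h)$ proves the first assertion. Taking for $(u',h')$ the trace at $u'$ and integrating over $u'$ proves the second.
\end{proof}

\subsection{Omitted colours}
\begin{proposition}\label{prop:omit}
There are infinitely many $u$ for which some limit trace $(u,h)$ omits at least $n-1$ colours.
\end{proposition}

\begin{proof}
Put $q=n-2$. The functions $\varphi_i$ are bounded and belong to $H^{q/2}$, and hence to $W^{1,q}$. For $n=4$ these two spaces coincide. For $n>4$ we use the Gagliardo--Nirenberg inclusion $H^s\cap L^\infty\subset W^{1,2s}$, valid for $s\ge1$; see~\cite{BM}. Thus $\rho=\sum_i|\nabla\varphi_i|^q$ is integrable.

Let $F\subset\Sph^{n-1}$ be finite. Fix $\delta>0$ so that a uniformly random great $(n-2)$-sphere $\Sigma$ has distance at least $\delta$ from $F$ with probability greater than $1/2$. Given $\eta>0$, call $u$ \emph{bad} if
\[
 \int_{B(u,\varepsilon)}\rho\,d\sigma\ge\eta\varepsilon.
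\]
Take a maximal disjoint family of such balls, and let $N$ be their number. The integral of $\rho$ over their union is at least $N\eta\varepsilon$. Hence $N=O(1/\varepsilon)$ for fixed $\eta$, and the measure of the union tends to zero with $\varepsilon$. So does the integral, and therefore $N\varepsilon\to0$.

The concentric balls of radius $2\varepsilon$ contain all bad points, and $\Sigma$ meets one of them with probability $O(N\varepsilon)$. For sufficiently small $\varepsilon<\eta$, we can thus choose $\Sigma$ without bad points and at distance at least $\delta$ from $F$.

Lemma~\ref{lem:multiple} gives $u\in\Sigma$ and a set $J$ of $n-1$ colours, each occupying at least a fixed proportion of $B=B(u,\varepsilon)$. For $i\in J$, the function $\varphi_i$ vanishes on that part of $B$, by~\eqref{eq:vanish}. The Poincar\'e inequality yields
\[
 \sum_{i\in J}\int_B\varphi_i^q\,d\sigma
 \le C\varepsilon^q\int_B\rho\,d\sigma\le C\eta\varepsilon^{n-1},
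\]
with $C$ independent of $\eta$ and $\varepsilon$. Hence the trace at some point of $B$ belongs to $\cH$ and gives mass $O(\eta^{1/q})$ to every colour in $J$.

Let $\eta\to0$, and pass to a subsequence along which $J$ is constant and these traces converge. The limit omits the colours in $J$, and its normal vector is not in $F$.
\end{proof}

\subsection{Seven colours}
\begin{proposition}\label{prop:seven}
The sphere $\Sph^3$ has no weak seven-colouring.
\end{proposition}

\begin{proof}
Suppose that $n=4$ and $k=7$. By Lemma~\ref{lem:compatible} and Proposition~\ref{prop:octa}, a limit trace which omits three colours is octahedral, and no limit trace omits four colours.

By Proposition~\ref{prop:omit}, there are octahedral limit traces on a sequence of distinct hyperplanes. Let $(e_1^r,e_2^r,e_3^r)$ be the orthonormal basis defining the $r$th trace. Passing to a subsequence, we may assume that these bases converge to $(e_1,e_2,e_3)$, that all the traces use the colours $1,2,3,4$, and that each of these colours always corresponds to the same pair of opposite sign vectors. Put
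\[
 s^r(v)=\bigl(\operatorname{sign}(v\cdot e_j^r)\bigr)_{j=1}^3,\qquad
 A=A_1\cup A_2\cup A_3\cup A_4.
\]
For $i\le4$ and almost every $v\in A_i$, Lemma~\ref{lem:compatible} and~\eqref{eq:octant} show that $s^r(v)$ is one of the two sign vectors of colour $i$. Consequently,
\begin{equation}\label{eq:signs}
 s^r(v)=\pm s^{r+1}(v)\quad\text{for almost every }v\in A.
\end{equation}

Consecutive bases differ, since they span different hyperplanes. After permuting the indices, we may assume that $e_1^r\ne e_1^{r+1}$ for infinitely many $r$, and we consider only large $r$ with this property. By~\eqref{eq:signs}, the open set
\[
 G_r=\{v:(v\cdot e_1^r)(v\cdot e_1^{r+1})<0,\quad
          (v\cdot e_2^r)(v\cdot e_2^{r+1})>0\}
\]
meets $A$ in a null set.

Let $w_r$ be the unit vector in the direction $e_1^r+e_1^{r+1}$. On $\Sph_{w_r}$ we have $v\cdot e_1^{r+1}=-v\cdot e_1^r$. Since $w_r\ne\pm e_1^r$, the first inequality defining $G_r$ holds almost everywhere on this sphere. The projections of $e_2^r$ and $e_2^{r+1}$ to $w_r^\perp$ both tend to $e_2$, so the second inequality holds on a proportion tending to one. Thus $\sigma_{w_r}(G_r)\to1$.

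The function $w\mapsto\sigma_w(G_r)$ is lower semicontinuous, because $G_r$ is open. For almost every $w$, the trace at $w$ belongs to $\cH$ and $\sigma_w(A\cap G_r)=0$. We can therefore choose such points $w_r'$ with $\sigma_{w_r'}(G_r)\to1$. Then $\sigma_{w_r'}(A)\to0$, and an accumulation point of their traces omits four colours. This is impossible.
\end{proof}

\section{Lattice points and arbitrary colourings}\label{sec:lattice}
An arbitrary colouring of integer vectors has limiting densities. These may depend on residue classes as well as on directions, and residue classes can save colours: the rational points of $\Sph^2$ need only three~\cite{GZ}. We choose a quadratic form for which they give no such advantage.

Fix an integer $P\ge2$. By Dirichlet's theorem there is a prime $D\equiv-1\pmod{8\cdot P!}$; note that $D>P$. Put
\[
 \Lambda=\operatorname{diag}(1,1,1,D),\qquad\langle u,v\rangle=\Lambda u\cdot v.
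\]

\subsection{The $p$-adic graphs}
For a prime $p$, let
\[
 X_p=\{\xi\in\Z_p^4:\Lambda\xi\not\equiv0\pmod p\},
\]
with normalized Haar measure. Choose $\xi$ uniformly in $X_p$, and then $\eta$ uniformly in the module $\{\eta\in\Z_p^4:\langle\xi,\eta\rangle=0\}$. For every $\xi$, the probability that $\eta\notin X_p$ is $p^{-3}$ if $p\ne D$, and $p^{-2}$ if $p=D$. Let $\nu_p$ be the law of $(\xi,\eta)$ conditioned on $\eta\in X_p$. It is a constant multiple of the weak limit of
\begin{equation}\label{eq:padic}
 p^j\,\one\{\langle\xi,\eta\rangle\equiv0\bmod p^j\}\,d\xi\,d\eta
 \quad\text{on }X_p\times X_p
\end{equation}
as $j\to\infty$, and is therefore symmetric. Thus $X_p$ is a measure graph. Put
\[
 Y=\prod_{p>P}X_p,\qquad Z=\prod_{p\le P}X_p.
\]

\begin{lemma}\label{lem:large}
The operator of $Y$ is compact. There is an absolute constant $C_0$ such that $Y$ has no weak $M$-colouring when $P>(C_0M)^2$.
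\end{lemma}

\begin{proof}
The density in~\eqref{eq:padic} is the sum of $\psi(\langle\xi,\eta\rangle)$ over the additive characters $\psi$ modulo $p^j$. Each term is a kernel of finite rank. If $\psi$ has order $p^l$, the corresponding operator on $L^2(\Z_p^4)$ has norm at most $p^{-3l/2}$. This follows by fixing $\xi_4,\eta_4$, applying Plancherel's identity on $(\Z/p^l\Z)^3$, and integrating with the Cauchy--Schwarz inequality.

There are at most $p^l$ characters of order $p^l$, so the sum converges in norm as $j\to\infty$. Hence the operator of $X_p$ is compact. The trivial character contributes nothing on functions of mean zero, and the normalizing constants are bounded. The norm on those functions is thus at most $\min(1,C_0p^{-1/2})$ for an absolute constant $C_0$.

The space $L^2(Y)$ is the orthogonal sum, over finite sets of primes greater than $P$, of the tensor products of these mean-zero subspaces. The operator of $Y$ preserves each summand and is compact on it, and the norms on the summands tend to zero. So the operator is compact, with norm at most $C_0P^{-1/2}$ on functions of mean zero. In a weak $M$-colouring, some $f_i$ has mean $a\ge1/M$, and then
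\[
 0=(Tf_i,f_i)\ge a^2-C_0P^{-1/2}a.
\]
This forces $P\le(C_0M)^2$.
\end{proof}

For the small primes we embed the shift graph of Erd\H{o}s and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:small}
The measure graph $Z$ has no weak colouring with finitely many colours.
\end{lemma}

\begin{proof}
Let $p\le P$. Since $-D\equiv1\pmod{8p}$, it is a square in $\Q_p$. In suitable coordinates over $\Q_p$, our quadratic form is therefore $x_1^2+x_2^2+2x_3x_4$. For positive integers $a<b$, let $z_{ab}$ have coordinates $(a,b,1,-ab)$. Then
\[
 \langle z_{ab},z_{a'b'}\rangle=(a-b')(a'-b).
\]
In particular, $\langle z_{ab},z_{ab}\rangle$ is a nonzero square, and $\langle z_{ab},z_{bc}\rangle=0$.

Let $G$ be the orthogonal group of the form over $\Q_p$. Choose a random $g\in G$ whose law is absolutely continuous with respect to Haar measure. Rescale each $gz_{ab}$ by a power of $p$ so that it lies in $X_p$, and multiply it by an independent uniform unit of $\Z_p$. Denote the result by $\xi_{ab}$.

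The law of $(\xi_{ab},\xi_{bc})$ is absolutely continuous with respect to $\nu_p$. To verify this, let $G\times\Q_p^\times\times\Q_p^\times$ act on the $p$-adic manifold of orthogonal pairs of nonzero vectors. By Witt's theorem, the orbit of $(z_{ab},z_{bc})$ consists of all pairs on which both values of the form are nonzero squares. This orbit is open. A homogeneous space has a unique invariant measure class, so the image of the Haar class is the class of smooth measures on the orbit. On $X_p\times X_p$, the smooth class of the manifold is represented by $\nu_p$.

Make these choices independently for all $p\le P$, obtaining random points $\xi_{ab}\in Z$. If $Z$ had a weak colouring, then almost surely $\xi_{ab}$ and $\xi_{bc}$ would receive different colours for all $a<b<c$. This contradicts Ramsey's theorem for colourings of pairs.
\end{proof}

\subsection{A second moment estimate}
Let $\widehat\Z=\prod_p\Z_p$, let $\B$ be the closed unit ball of $\R^4$, and give $\Omega=\B\times\widehat\Z^4$ the product of Lebesgue and Haar measures. A \emph{test function} is a continuous function on $\Omega$ which depends on its second argument only modulo some integer. We say that functions $G_N:\Z^4\cap N\B\to[-1,1]$ \emph{converge to} $g\in L^\infty(\Omega)$ along a sequence $N\to\infty$ if
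\[
 N^{-4}\sum_{|v|\le N}G_N(v)h(v/N,v)\longrightarrow\int_\Omega gh
\]
for every test function $h$. The points $(v/N,v)$ become equidistributed in $\Omega$, so every such family has a convergent subsequence.

For fixed $K\ge1$ and $u\in\Z^4$, put
\[
 WG_N(u)=KN^{-2}\sum_{|v|\le N,\ \langle u,v\rangle=0}G_N(v).
\]
In the rest of this section, $C$ and the implied constants may depend on $D$.

\begin{lemma}\label{lem:moment}
If $G_N$ converges to $g$ and $0<\varepsilon<1$, then
\[
 \limsup_{N\to\infty}\,(KN)^{-4}\sum_{|u|\le KN}|WG_N(u)|^2
 \le C\Bigl(\frac1K+\varepsilon+\frac{\norm g_1^2}{\varepsilon}\Bigr).
\]
\end{lemma}

\begin{proof}
We use two standard counting facts. A lattice of rank $r\le3$ and determinant $\Delta$ with $r$ independent vectors of length at most $N$ has $O(N^r/\Delta)$ vectors of length at most $N$. A planar lattice with determinant $\Delta$ and shortest nonzero vector of length $\lambda$ has
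\begin{equation}\label{eq:count}
 \pi U^2/\Delta+O(1+U/\lambda)
\end{equation}
vectors of length at most $U$.

Put $U=DKN$. Replace the vectors $\Lambda u$ by all integer vectors $w$ with $|w|\le U$, and expand the square. The expression in the lemma is at most
\begin{equation}\label{eq:expand}
 K^{-2}N^{-8}\sum_{|v|,|v'|\le N}G_N(v)G_N(v')\,
 \#\{|w|\le U:w\cdot v=w\cdot v'=0\}.
\end{equation}
There are $O(N^4)$ linearly dependent pairs. Each of them other than $(0,0)$ admits $O(U^3)$ vectors $w$, so their total contribution tends to zero.

For an independent pair, let $d$ be the greatest common divisor of the coordinates of $v\wedge v'$. The lattices $\Z^4\cap\operatorname{span}(v,v')$ and $\Z^4\cap\{v,v'\}^\perp$ both have determinant $\Delta=|v\wedge v'|/d$. We apply~\eqref{eq:count} to the second one.

\medskip
\noindent\textit{The error terms.}
For primitive $z$, the lattice $\Z^4\cap z^\perp$ has determinant $|z|$ and three independent vectors of length at most $|z|$. If $|z|\le N$, it thus contains $O(N^3/|z|)$ of the vectors $v$. Treating the pairs with $\lambda>N$ separately, we obtain
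\[
 \sum_{v,v'}\frac1\lambda\le CN^7+C\sum_{0<|z|\le N}\frac{N^6}{|z|^3}=O(N^7).
\]
Up to an error $O(1/K)+o(1)$, the sum~\eqref{eq:expand} is therefore
\begin{equation}\label{eq:mainterm}
 \pi D^2N^{-8}\sum_{v,v'}G_N(v)G_N(v')\frac{N^2}\Delta,
\end{equation}
taken over independent pairs.

\medskip
\noindent\textit{Small determinants.}
There are $O(H^4)$ planar sublattices of $\Z^4$ with determinant at most $H$; compare Schmidt~\cite{Schmidt}. Indeed, a reduced basis satisfies
\[
 |z_1|\le|z_2|,\qquad|z_1||z_2|\le2H,\qquad|z_1\cdot z_2|\le|z_1|^2/2.
\]
For each $z_1$ this leaves $O(H^3/|z_1|^2)$ choices of $z_2$, and we sum over $|z_1|\le\sqrt{2H}$. It follows that $O(H^4(N^2/H)^2)$ pairs $(v,v')$ have $H/2<\Delta\le H$. Summing over dyadic ranges gives
\begin{equation}\label{eq:tail}
 \sum_{\Delta\le\varepsilon N^2}\frac{N^2}\Delta=O(\varepsilon N^8).
\end{equation}

\medskip
\noindent\textit{The remaining kernel.}
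Let $Q=\lceil1/\varepsilon\rceil!$ and put
\[
 \kappa=\min\Bigl(\frac1\varepsilon,\ \frac{\gcd(d,Q)}{|(v/N)\wedge(v'/N)|}\Bigr),
\]
with $\kappa=1/\varepsilon$ when the denominator vanishes. We have $\kappa\le N^2/\Delta$. Equality holds when $\Delta>\varepsilon N^2$, since then $d<1/\varepsilon$. By~\eqref{eq:tail}, replacing $N^2/\Delta$ by $\kappa$ in~\eqref{eq:mainterm} costs $O(\varepsilon)$, and restoring the dependent pairs costs $o(1)$.

The kernel $\kappa$ depends continuously on $v/N,v'/N$ and otherwise only on the residues modulo $Q$. It is thus a uniform limit of sums of products of test functions. The resulting sum converges to $\pi D^2\iint\kappa\,(g\otimes g)$, which is at most $\pi D^2\norm g_1^2/\varepsilon$.
\end{proof}

\subsection{The limiting colouring}
\begin{proposition}\label{prop:limit}
If $\chi_4\le k$, then $\Sph^3\times Y\times Z$ has a weak $k$-colouring.
\end{proposition}

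\begin{proof}
Regard $X=Y\times Z$ as a subset of $\widehat\Z^4$; it has positive measure. An integer vector $u$ belongs to $X$ exactly when $\Lambda u$ is primitive. Fix a proper $k$-colouring of $\Sph^3$, and give $u\in\Z^4\cap X$ the colour of the direction of $\Lambda^{1/2}u$. The classes $C_1,\ldots,C_k$ contain no pairs with $\langle u,v\rangle=0$.

By a diagonal argument, choose a sequence $N_0\to\infty$ such that, for every integer $a\ge0$, the indicator of $C_i$ at the scales $2^aN_0$ converges to a function $f_i^a\ge0$. The usual sieve for primitive vectors gives $\sum_if_i^a=\one_{\B\times X}$. Fix $a<b$, and put $N=2^aN_0$ and $K=2^{b-a}$.

\medskip
\noindent\textit{Test functions.}
Let $0\le h\le1$ be a test function with modulus $Q$, and put $H_N(v)=h(v/N,v)$. For $x\ne0$ and $\xi\in X$, define
\[
 \mathcal Rh(x,\xi)=\int_{y\in\B,\ \langle x,y\rangle=0}\ \int_{\langle\xi,\eta\rangle=0}h(y,\eta)\,d\eta\,dy,
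\]
using three-dimensional Lebesgue measure and Haar probability measure. This function is bounded, is continuous in $x$, and depends on $\xi$ only modulo $Q$.

Let $u\in\Z^4\cap X$ with $|u|\le KN$, and write $x=u/(KN)$. The lattice $L=\Z^4\cap(\Lambda u)^\perp$ has determinant $|\Lambda u|$. Its reduction modulo $Q$ consists of all solutions of $\langle u,\eta\rangle\equiv0$, since $\Lambda u$ is primitive. For fixed $\ell$, the vectors $u$ for which $L$ has a nonzero vector of length at most $\ell$ lie in finitely many hyperplanes. For the other $u$, Minkowski's second theorem gives a basis of $L$ with lengths $O(KN/\ell^2)$. Let $\ell$ tend to infinity slowly with $N$. Riemann sums over the cosets of $QL$ then give
\[
 |\Lambda x|\,WH_N(u)=\frac{|\Lambda u|}{N^3}\sum_{v\in L,\ |v|\le N}h(v/N,v)
 =\mathcal Rh(x,u)+o(1),
\]
uniformly outside a set of $o(N^4)$ vectors $u$.

If $u\in C_i$, then $W\one_{C_i}(u)=0$, so $WH_N(u)=W(H_N-\one_{C_i})(u)$. Sum over $u\in C_i$ and apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:moment}. In the limit,
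\begin{equation}\label{eq:approx}
 \int_{\B\times X}f_i^b\,\mathcal Rh
 \le C\Bigl(\frac1K+\varepsilon+\frac{\norm{h-f_i^a}_1^2}\varepsilon\Bigr)^{1/2}.
\end{equation}

\medskip
\noindent\textit{Separating the scales.}
Let $\omega$ be the law of $(x,y)$, where $x$ is uniform in $\B$ and $y$ is uniform in $\B\cap(\Lambda x)^\perp$. Let $\nu_X=\prod_p\nu_p$, and put
\[
 \mathcal E(f,g)=\int f(x,\xi)g(y,\eta)\,d\omega(x,y)\,d\nu_X(\xi,\eta).
\]
Both marginals of $\omega\times\nu_X$ are absolutely continuous on $\Omega$, so $\mathcal E$ is weak-$*$ continuous on $L^\infty(\Omega)$ in each argument separately.

Restricting the integral defining $\mathcal Rh$ to $\eta\in X$ shows that the left side of~\eqref{eq:approx} is at least a fixed positive multiple of $\mathcal E(f_i^b,h)$. Let $h\to f_i^a$ in $L^1$, and then let $\varepsilon\to0$. We obtain
\[
 0\le\mathcal E(f_i^b,f_i^a)\le C2^{-(b-a)/2}.
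\]
Pass to a subsequence of the indices $a$ along which each $f_i^a$ has a weak-$*$ limit $f_i$. Letting first $b\to\infty$ and then $a\to\infty$ gives $\mathcal E(f_i,f_i)=0$.

Finally, for $s\in\Sph^3$ let $x(s)$ be the unit vector in the direction $\Lambda^{-1/2}s$. In the coordinates $x=r\,x(s)$ and $y=r'x(s')$, the measure $\omega$ is equivalent to $dr\,dr'\,d\nu(s,s')$. Hence the functions $\int_0^1f_i(r\,x(s),\xi)\,dr$ form a weak colouring of $\Sph^3\times X$.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
It remains to remove the factors $Y$ and $Z$. The next lemma applies compactness to the exponential graph construction of El-Zahar and Sauer~\cite{ES}.

\begin{lemma}\label{lem:product}
Suppose that a measure graph $X$ has a compact operator and no weak $k$-colouring. Then there is $M$ such that, for every measure graph $X'$, a weak $k$-colouring of $X\times X'$ yields a weak $M$-colouring of $X'$.
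\end{lemma}

\begin{proof}
The $k$-tuples of nonnegative functions on $X$ with sum $1$ form a compact metrizable space in the weak $L^2$ topology. Since $T$ is compact, the function $\beta(f,g)=\sum_i(Tf_i,g_i)$ is jointly continuous on this space. By assumption it is positive on the diagonal. So there is a finite open cover $O_1,\ldots,O_M$ with $\beta>0$ on each $O_j\times O_j$.

Let $F$ be a weak $k$-colouring of $X\times X'$. Give $y\in X'$ the first colour $j$ with $F(\cdot,y)\in O_j$. By Fubini's theorem, $\beta(F(\cdot,y),F(\cdot,y'))=0$ for almost every edge $(y,y')$, and the endpoints of such an edge receive different colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:seven}, Lemma~\ref{lem:product} applies to $\Sph^3$ with $k=7$. Let $M$ be the resulting number. Choose $P>(C_0M)^2$, and construct $Y$ and $Z$ as in Section~\ref{sec:lattice}.

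Suppose that $\chi_4\le7$. Proposition~\ref{prop:limit} gives a weak seven-colouring of $\Sph^3\times Y\times Z$, so $Y\times Z$ has a weak $M$-colouring. By Lemma~\ref{lem:large}, we may apply Lemma~\ref{lem:product} again, now to $Y$ with $k=M$. It gives a weak colouring of $Z$ with finitely many colours, contrary to Lemma~\ref{lem:small}. Thus $\chi_4\ge8$. Proposition~\ref{prop:upper} below gives $\chi_4\le\chi_4^{\rm m}\le8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By the de Bruijn--Erd\H{o}s theorem~\cite{dBE}, a graph is seven-colourable if all its finite subgraphs are. Hence some finite subset of $\Sph^3$ requires eight colours, and eight suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $w_n$ be the least number of colours in a weak colouring of $\Sph^{n-1}$, so that $\chi_n^{\rm m}\ge w_n$. Proposition~\ref{prop:omit} and Lemma~\ref{lem:compatible} give $w_n\ge w_{n-1}+n-1$ for $n\ge4$. Since $w_4\ge8=\binom42+2$, the assertion follows by induction.
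\end{proof}

\section{A Borel colouring with eight colours}\label{sec:upper}
The familiar colouring by pairs of opposite open orthants leaves their boundaries uncoloured. An infinitesimal rotation assigns colours to them as well.

\begin{proposition}\label{prop:upper}
The sphere $\Sph^3$ can be partitioned into eight Borel sets without orthogonal pairs.
\end{proposition}

\begin{proof}
For every $t$, the four vectors
\[
 \tfrac1{\sqrt2}(\cos t,\sin t,\pm\cos2t,\pm\sin2t),\qquad
 \tfrac1{\sqrt2}(-\sin t,\cos t,\mp\sin2t,\pm\cos2t)
\]
form an orthonormal basis $e_1(t),\ldots,e_4(t)$. For $u\in\Sph^3$, each $u\cdot e_j(t)$ is a nonzero trigonometric polynomial, so it has a constant nonzero sign for all small $t>0$. Colour $u$ by the vector of these four signs, taken up to a common change of sign. This gives eight Borel classes. If $u$ and $v$ have the same colour, then for small $t>0$ all terms of
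\[
 u\cdot v=\sum_{j=1}^4(u\cdot e_j(t))(v\cdot e_j(t))
\]
are nonzero and have the same sign. Hence $u\cdot v\ne0$.
\end{proof}

\section*{AI use disclosure}
This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\end{document}
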